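\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{\mathsf{fib}}
\DeclareMathOperator{\cof}{\mathsf{cof}}
\newcommand{\Stab}{\mathsf{Stab}\,}
\newcommand{\Stabr}{\mathsf{Stab}^{\mathsf r}\,}
\newcommand{\Stabf}{\mathsf{Stab}^{\mathsf{fl}}\,}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dist}{\mathsf d}
\newcommand{\A}{\mathrm A}

\title{A short construction of a path between gluing stability conditions}
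\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A reasonable stability condition $\sigma$ on a stable infinity category gives two gluing stability conditions $d_0^*\sigma$ and $d_1^*\sigma$ on its category of morphisms. Kawatani proved that they are joined by a path when $\sigma$ is rational. We give a short proof which uses neither tilting nor rationality. We characterize the points of the path by the phases of the objects $[0\to x]$, $[x=x]$ and $[x\to 0]$, and we show that this characterization persists under Bridgeland's deformation. The same argument shows that the maps $d_0^*$ and $d_1^*$ are homotopic.
\end{abstract}

\maketitle

\section{Introduction}

The locally finite stability conditions on a triangulated category $\mathbf T$ form a topological space $\Stab\mathbf T$, whose local structure is given by Bridgeland's deformation theorem \cite{Bri07}. It is much harder to decide whether two given points lie in the same component. The space need not be connected, even for smooth projective varieties: see the work of Ouchi and Yoshida \cite{OY}, which extends an example of Nordskova.

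This article concerns such a question for the category of morphisms. Let $\mathscr C$ be a stable infinity category, and put
\[
\bC=\mathrm h(\mathscr C),\qquad \bD=\mathrm h(\mathscr C^{\Delta^1}).
\]
Both categories are triangulated \cite{Lur}, and an object of $\bD$ is a morphism $[x\to y]$ in $\mathscr C$. The target functor $d_0$ and the source functor $d_1$ each determine a semiorthogonal decomposition of $\bD$ into two copies of $\bC$. Using the gluing construction of Collins and Polishchuk \cite{CP}, Kawatani \cite{Kaw19} obtained from them two maps
\[
d_0^*,\ d_1^*\colon \Stabr\bC\longrightarrow\Stabr\bD
\]
between the spaces of reasonable stability conditions. Their images are disjoint, which leads to the following question.

\begin{prob}[{\cite[Problem 1.2]{Kaw21}}]\label{prob}
Given $\sigma$, does some path in $\Stab\bD$ join $d_0^*\sigma$ to $d_1^*\sigma$?
\end{prob}

The first results in this direction concerned the projective line \cite{Kaw19} and elliptic curves \cite{MRR}. The main theorem of \cite{Kaw21} (Theorem 1.3 there) gives a positive answer when $K_0(\bC)$ has finite rank and $\sigma$ is rational, and deduces that $d_0^*$ and $d_1^*$ agree on the components of the space of full stability conditions. We reprove it in the following stronger form, with no assumption on $K_0(\bC)$. The original statement is Corollary \ref{cor:kawatani}.

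\begin{thm}[=Theorem \ref{thm:path}]\label{thm:main}
For every reasonable stability condition $\sigma$ on $\bC$, there is a path in $\Stabr\bD$ from $d_0^*\sigma$ to $d_1^*\sigma$. If $\sigma$ is full, so is every point of the path. These paths form a homotopy from $d_0^*$ to $d_1^*$.
\end{thm}

The only earlier proof known to us for general $\mathscr C$ is that of \cite{Kaw21}. It introduces a slope on the gluing heart, tilts, and proves the Harder--Narasimhan property for rational parameters. It then establishes continuity by a long series of estimates, passes to real parameters, and compares the two families which start at $d_0^*\sigma$ and at $d_1^*\sigma$. That method also describes the hearts along the path, which ours does not.

We construct no hearts. For $\sigma=(Z,\cP)$ and $\lambda\ne0,1$ in the closed upper half-plane, consider the central charge
\[
Z_\lambda([x\to y])=\lambda Z(x)+(1-\lambda)Z(y).
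\]
Call a stability condition with this central charge \emph{adapted} if $[0\to x]$, $[x=x]$ and $[x\to0]$ are semistable of the expected phases whenever $x$ is $\sigma$-semistable. Then $d_0^*\sigma$ is adapted at $\lambda=-1$, and $d_1^*\sigma$ is adapted at $\lambda=2$. The differences of the expected phases, multiplied by $\pi$, are the angles of the triangle with vertices $0,1,\lambda$. The proof has three steps.

\begin{enumerate}
\item[Step 1.] One of the angles is at least $\pi/3$. It follows that an adapted stability condition is unique and satisfies an explicit norm bound (Proposition \ref{prop:bound}).
\item[Step 2.] Two of the angles are at most $\pi/2$. It follows that a nearly adapted stability condition is adapted (Proposition \ref{prop:rigid}).
\item[Step 3.] By Bridgeland's theorem, the set of $\lambda$ which admit an adapted stability condition is therefore open and closed. So we can move $\lambda$ from $-1$ to $2$.
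\end{enumerate}

On stability conditions we quote only foundational results: the deformation theorem and uniqueness lemma of \cite{Bri07}, and the facts on reasonable and gluing stability conditions from \cite{CP} which enter the definition of $d_i^*\sigma$. No result of \cite{Kaw21} is used.

Several ideas come from earlier work. The charges $Z_\lambda$ are those of Kawatani's first family, with $\lambda=-\beta+\sqrt{-1}\omega$ in his notation. The triangle is familiar from the $A_2$ quiver (see for instance \cite{BQS}), and the three cyclically permuted decompositions of $\bD$ were used for curves in \cite{MRR}. Norm bounds are derived from bounds on phases in \cite{Kaw21} and, for gluing stability conditions, by Evangelatos and Haiden \cite{EH}. In Step 2 we induce a stability condition on a subcategory as in \cite{MMS}, by means of a phase inequality similar in spirit to Li's restriction criterion \cite[\S6.2]{Li}. Continuation by a locally uniform norm bound is standard; compare \cite[Appendix A]{BMS}.

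\section{Preliminaries}

All categories are essentially small. We shall use the following inequality: if $z_1,\dots,z_r\in\mathbb C$ lie in a closed sector with vertex $0$ and angle at most $2\pi/3$, then
\begin{equation}\label{eq:sector}
|z_1|+\dots+|z_r|\le 2\,|z_1+\dots+z_r|.
\end{equation}
Indeed, the component of $z_i$ along the bisector is at least $\cos(\pi/3)|z_i|$.

\subsection{Stability conditions}

Let $\sigma=(Z,\cP)$ be a stability condition on a triangulated category $\mathbf T$ in the sense of \cite[Definition 1.1]{Bri07}. Semistable objects are non-zero by convention. For an interval $I$, the extension-closed subcategory $\cP(I)$ consists of the objects whose Harder--Narasimhan (HN) factors have phases in $I$. For a homomorphism $U\colon K_0(\mathbf T)\to\mathbb C$, put
\[
\|U\|_\sigma=\sup\bigl\{\,|U(E)|/|Z(E)| \bigm| E\text{ is $\sigma$-semistable}\,\bigr\}\in[0,\infty].
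\]
One calls $\sigma$ \emph{full} if $\|U\|_\sigma<\infty$ for all $U$, \emph{rational} if $Z$ takes values in $\mathbb Q+\sqrt{-1}\mathbb Q$, and \emph{reasonable} if $|Z|$ has a positive lower bound on semistable objects. If $\sigma$ is reasonable, then $\cP(a,b)$ has finite length whenever $0<b-a<1$, so $\sigma$ is locally finite \cite[Lemma 1.1]{CP}. We write $\Stabr\mathbf T$ and $\Stabf\mathbf T$ for the reasonable and the full loci in $\Stab\mathbf T$.

The generalized metric $\dist$ on slicings satisfies
\[
\dist(\cP,\cQ)\le\eta\iff \cP(\phi)\subset\cQ[\phi-\eta,\phi+\eta]\ \text{ for all }\phi\in\mathbb R,
\]
and a basis of neighborhoods of $\sigma$ in $\Stab\mathbf T$ is given, for small $\epsilon>0$, by
\[
B_\epsilon(\sigma)=\{(W,\cQ)\in\Stab\mathbf T\mid \dist(\cP,\cQ)<\epsilon,\ \|W-Z\|_\sigma<\sin(\pi\epsilon)\};
\]
see \cite[\S6]{Bri07}.

\begin{thm}[{\cite[Lemma 6.4 and Theorem 7.1]{Bri07}}]\label{thm:bri}
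Let $\sigma=(Z,\cP)$ be a stability condition on $\mathbf T$.
\begin{enumerate}
\item If $(Z,\cQ)$ is a stability condition with $\dist(\cP,\cQ)<1$, then $\cQ=\cP$.
\item Suppose that $\sigma$ is reasonable and $0<\epsilon\le1/12$. Then every homomorphism $W$ with $\|W-Z\|_\sigma<\sin(\pi\epsilon)$ is the central charge of a point of $B_\epsilon(\sigma)$.
\end{enumerate}
\end{thm}

\begin{rmk}
In \cite[\S7]{Bri07}, assertion (2) is proved for $\epsilon<\epsilon_0$, where $\epsilon_0<1/8$ is any positive number such that all $\cP(t-4\epsilon_0,t+4\epsilon_0)$ have finite length. For reasonable $\sigma$ we may take $\epsilon_0=1/10$. This is why the range of $\epsilon$ is independent of $\sigma$.
\end{rmk}

\subsection{Semiorthogonal decompositions of the category of morphisms}

Define exact functors $e_n\colon\bC\to\bD$ and $p_n\colon\bD\to\bC$ as follows. For $z\in\bC$ and $E=[f\colon x\to y]\in\bD$, put
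\begin{align*}
e_0z&=[0\to z], & e_1z&=[\mathrm{id}\colon z\to z], & e_2z&=[z\to0],\\
p_0E&=y, & p_1E&=x, & p_2E&=\fib f.
\end{align*}
Extend these to all $n\in\mathbb Z$ by $e_{n+3}=e_n[1]$ and $p_{n+3}=p_n[-1]$. For instance $p_{-1}E=\cof f$.

\begin{lem}\label{lem:functors}
For $n\in\mathbb Z$, $z\in\bC$ and $E\in\bD$, the following hold.
\begin{enumerate}
\item There are adjunctions $e_n\dashv p_n\dashv e_{n+1}$.
\item The functor $e_{n-1}$ is fully faithful, and its essential image is the kernel of $p_n$.
\item There is a distinguished triangle $e_{n+1}p_{n+1}E\to E\to e_np_{n-1}E$.
\item There is a distinguished triangle $e_{n-1}z\to e_nz\to e_{n+1}z$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to check each assertion for three consecutive values of $n$. The mapping space from $[x'\to y']$ to $[x\to y]$ is the homotopy fiber product $\Map(x',x)\times_{\Map(x',y)}\Map(y',y)$. Taking either object to be $e_0z$, $e_1z$ or $e_2z$, we obtain
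\[
p_{-1}\dashv e_0\dashv p_0\dashv e_1\dashv p_1\dashv e_2\dashv p_2,
\]
and we see that $e_0,e_1,e_2$ are fully faithful. The kernels of $p_0,p_1,p_2$ are given respectively by the conditions that $y=0$, that $x=0$, and that $f$ is invertible. This proves (1) and (2).

Cofiber sequences in $\mathscr C^{\Delta^1}$ are detected on sources and targets. Hence we have the triangles
\[
e_0y\to E\to e_2x,\qquad e_1x\to E\to e_0\cof f,\qquad e_2\fib f\to E\to e_1y,
\]
which are the cases $n=-1,0,1$ of (3). For (4), take $E=e_1z$ in the first triangle and rotate.
\end{proof}

Thus $\bD=\langle e_{k+1}\bC,e_{k-1}\bC\rangle$ is a semiorthogonal decomposition for every $k$. Let $\sigma=(Z,\cP)\in\Stabr\bC$, and carry $\sigma$ to the two components by $e_{k+1}$ and $e_{k-1}$. For $a\in\mathbb R$, $x,y\in\cP(a,a+1]$ and $j\le0$, we have
\[
\Hom(e_{k+1}x,e_{k-1}y[j])=\Hom(e_{k+1}x,e_{k+2}y[j-1])=\Hom(x,y[j-1])=0.
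\]
By \cite[Theorem 3.6]{CP}, this vanishing for $a=0$ and for one $a\in(0,1)$ guarantees that the gluing stability condition $(W,\cQ)$ exists and is reasonable. By \cite[Proposition 2.2]{CP}, it satisfies
\begin{equation}\label{eq:glue}
W\circ e_{k\pm1}=Z\qquad\text{and}\qquad e_{k\pm1}\cP(\phi)\subset\cQ(\phi)\quad(\phi\in\mathbb R).
\end{equation}

\begin{dfn}[\cite{Kaw19}]
This gluing stability condition is denoted by $d_0^*\sigma$ for $k=0$ and by $d_1^*\sigma$ for $k=2$.
\end{dfn}

In the notation of \cite[\S8]{Kaw21} we have $(e_0,e_1,e_2)=(j_*,s,j_!)$. Since $e_{-1}=j_![-1]$ and $e_3=j_*[1]$, these are the gluings of $(\sigma,\sigma[-1])$ and of $(\sigma[1],\sigma)$ considered there.

\section{Adapted stability conditions}

Our parameter space is the connected set
\[
\Omega=\{\lambda\in\mathbb C\mid \operatorname{Im}\lambda\ge0,\ \lambda\ne0,1\}.
\]
For $\lambda\in\Omega$, put
\[
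(w_1,w_2,w_3)=(1,\lambda,\lambda-1),\qquad \theta_n=\tfrac1\pi\arg w_n\in[0,1]\quad(n=1,2,3).
\]
Extend these to $n\in\mathbb Z$ by $w_{n+3}=-w_n$ and $\theta_{n+3}=\theta_n+1$. They are continuous functions of $\lambda$, and $w_n\in\mathbb R_{>0}\exp(\sqrt{-1}\pi\theta_n)$. Since $0=\theta_1\le\theta_2\le\theta_3\le\theta_4=1$, the $3$-periodic sequence $\delta_n=\theta_{n+1}-\theta_n$ satisfies
\begin{equation}\label{eq:angles}
\delta_n\ge0,\qquad \delta_{n-1}+\delta_n+\delta_{n+1}=1.
\end{equation}

From now on $\sigma=(Z,\cP)$ is a reasonable stability condition on $\bC$. The homomorphism $Z_\lambda=\lambda\,Z\circ p_1+(1-\lambda)\,Z\circ p_0$ on $K_0(\bD)$ satisfies
\begin{equation}\label{eq:charge}
Z_\lambda\circ e_n=w_nZ\qquad(n\in\mathbb Z).
\end{equation}

\begin{dfn}
A stability condition $\tau=(W,\cQ)$ on $\bD$ is \emph{adapted to $(\sigma,\lambda)$} if $W=Z_\lambda$ and
\[
e_n\cP(\phi)\subset\cQ(\phi+\theta_n)\qquad\text{for all }n\in\mathbb Z\text{ and }\phi\in\mathbb R.
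\]
For $\eta\ge0$, we also consider the approximate condition
\[
\A_n(\eta)\colon\qquad e_n\cP(\phi)\subset\cQ[\phi+\theta_n-\eta,\ \phi+\theta_n+\eta]\quad\text{for all }\phi\in\mathbb R.
\]
It depends only on $n$ modulo $3$.
\end{dfn}

\begin{lem}\label{lem:ends}
The stability condition $d_0^*\sigma$ is adapted to $(\sigma,-1)$, and $d_1^*\sigma$ is adapted to $(\sigma,2)$.
\end{lem}

\begin{proof}
Let $(k,\lambda)$ be $(0,-1)$ or $(2,2)$. In both cases $w_{k-1}=w_{k+1}=1$ and $\theta_{k-1}=\theta_k=\theta_{k+1}=0$. The images of $e_{k\pm1}$ generate $K_0(\bD)$, so (\ref{eq:glue}) and (\ref{eq:charge}) give $W=Z_\lambda$. Moreover (\ref{eq:glue}) gives $\A_{k\pm1}(0)$. Since $\cQ(\phi)$ is closed under extensions, $\A_k(0)$ follows from Lemma \ref{lem:functors}(4).
\end{proof}

By adjunction, control of the functors $e_n$ gives control of the functors $p_n$.

\begin{lem}\label{lem:window}
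If a slicing $\cQ$ of $\bD$ satisfies $\A_n(\eta)$ and $\A_{n+1}(\eta)$, then
\[
p_n\cQ(\psi)\subset\cP[\psi-\theta_{n+1}-\eta,\ \psi-\theta_n+\eta]\qquad\text{for all }\psi\in\mathbb R.
\]
\end{lem}

\begin{proof}
For $E\in\cQ(\psi)$ and $x\in\cP(\phi)$ we have
\begin{align*}
\Hom(x,p_nE)&=\Hom(e_nx,E)=0 &&\text{if }\phi+\theta_n-\eta>\psi,\\
\Hom(p_nE,x)&=\Hom(E,e_{n+1}x)=0 &&\text{if }\phi+\theta_{n+1}+\eta<\psi.
\end{align*}
If $p_nE\neq0$, it receives a non-zero morphism from its first HN factor and has a non-zero morphism to its last one. This gives both bounds.
\end{proof}

\begin{prop}\label{prop:bound}
Let $\tau=(Z_\lambda,\cQ)$ be adapted to $(\sigma,\lambda)$.
\begin{enumerate}
\item No other stability condition is adapted to $(\sigma,\lambda)$.
\item The stability condition $\tau$ is reasonable.
\item Every homomorphism $U\colon K_0(\bD)\to\mathbb C$ satisfies
\[
\|U\|_\tau\le2\max_{n=1,2,3}\frac{\|U\circ e_n\|_\sigma}{|w_n|}.
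\]
In particular, $\tau$ is full if $\sigma$ is full.
\end{enumerate}
\end{prop}

\begin{proof}
By (\ref{eq:angles}) there is a $k$ with $\delta_k\ge1/3$. Let $E\in\cQ(\psi)$ be non-zero, and consider the triangle
\[
e_{k+1}p_{k+1}E\longrightarrow E\longrightarrow e_kp_{k-1}E.
\]
Lemma \ref{lem:window} with $\eta=0$ gives
\[
p_{k+1}E\in\cP[\psi-\theta_{k+2},\psi-\theta_{k+1}],\qquad p_{k-1}E\in\cP[\psi-\theta_k,\psi-\theta_{k-1}].
\]
Let $x_1,\dots,x_r$ be the HN factors of these two objects, and let $\phi_i$ be the phase of $x_i$. Put $n_i=k+1$ for the factors of the first object and $n_i=k$ for those of the second. Then $E$ is an iterated extension of the objects $e_{n_i}x_i$, and
\[
\phi_i+\theta_{n_i}\in I:=[\psi-\delta_{k+1},\ \psi+\delta_{k-1}].
\]
The interval $I$ contains $\psi$ and has length $1-\delta_k\le2/3$.

If $(Z_\lambda,\cQ')$ is also adapted to $(\sigma,\lambda)$, then each $e_{n_i}x_i$ lies in $\cQ'(I)$, and hence so does $E$. Thus $\dist(\cQ,\cQ')\le2/3$, and Theorem \ref{thm:bri}(1) proves (1).

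The numbers $Z_\lambda(e_{n_i}x_i)=w_{n_i}Z(x_i)$ have sum $Z_\lambda(E)$ and lie in a sector of angle at most $2\pi/3$. By (\ref{eq:sector}),
\[
\sum_{i=1}^r|w_{n_i}|\,|Z(x_i)|\le2\,|Z_\lambda(E)|.
\]
Since $r\ge1$ and $\sigma$ is reasonable, this proves (2). Together with $|U(E)|\le\sum_i\|U\circ e_{n_i}\|_\sigma|Z(x_i)|$, it also proves (3).
\end{proof}

\section{Deformation property}

Bridgeland's theorem controls the phases after a deformation only up to a small error. The next proposition removes the error.

\begin{prop}\label{prop:rigid}
If a stability condition $(Z_\lambda,\cQ)$ on $\bD$ satisfies $\A_n(1/4)$ for all $n$, then it is adapted to $(\sigma,\lambda)$.
\end{prop}

\begin{proof}
We first prove the following implication for $n\in\mathbb Z$ and $\eta\ge0$:
\begin{equation}\label{eq:improve}
\A_n(\eta),\quad \A_{n+1}(\eta),\quad \delta_n+2\eta\le1\qquad\Longrightarrow\qquad\A_{n-1}(0).
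\end{equation}
Let $E\in\bD$ satisfy $p_nE=0$. For $\psi\in\mathbb R$, cut the HN filtration of $E$ at $\psi$ to obtain a triangle $E'\to E\to E''$ with $E'\in\cQ(\psi,\infty)$ and $E''\in\cQ(-\infty,\psi]$. Then $p_nE''\cong p_nE'[1]$. On the other hand, Lemma \ref{lem:window}, applied to the HN factors of $E''$ and $E'$, gives
\[
p_nE''\in\cP(-\infty,\ \psi-\theta_n+\eta],\qquad p_nE'[1]\in\cP(\psi+1-\theta_{n+1}-\eta,\ \infty).
\]
These two intervals are disjoint because $\delta_n+2\eta\le1$. Hence $p_nE'=p_nE''=0$.

As $\psi$ is arbitrary, all terms and factors of the HN filtration of $E$ lie in the kernel of $p_n$. By Lemma \ref{lem:functors}(2), the functor $e_{n-1}$ identifies $\bC$ with this kernel. Therefore
\[
\mathcal R(\phi)=\{x\in\bC\mid e_{n-1}x\in\cQ(\phi+\theta_{n-1})\}
\]
defines a slicing of $\bC$, and $e_{n-1}$ takes HN filtrations for $\mathcal R$ to HN filtrations for $\cQ$. By (\ref{eq:charge}), the pair $(Z,\mathcal R)$ is a stability condition. The hypothesis $\A_{n-1}(1/4)$ says that $\dist(\cP,\mathcal R)\le1/4$, so $\mathcal R=\cP$ by Theorem \ref{thm:bri}(1). This proves (\ref{eq:improve}).

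Now choose $k$ with $\delta_k$ maximal. Then $\delta_{k+1},\delta_{k+2}\le1/2$ by (\ref{eq:angles}). Applying (\ref{eq:improve}) with $\eta=1/4$ and $n=k+1,k+2$, we obtain $\A_k(0)$ and $\A_{k+1}(0)$. Since $\delta_k\le1$, we can then apply it with $\eta=0$ and $n=k$ to obtain $\A_{k-1}(0)$.
\end{proof}

In the next statement we let $\sigma$ vary as well. The case $\sigma'=\sigma$ suffices for Problem \ref{prob}.

\begin{cor}\label{cor:step}
Let $\tau$ be adapted to $(\sigma,\lambda)$, and let $0<\epsilon\le1/12$. Suppose that $\sigma'=(Z',\cP')\in\Stabr\bC$ and $\mu\in\Omega$ satisfy, for $n=1,2,3$,
\begin{equation}\label{eq:close}
\dist(\cP,\cP')\le\epsilon,\qquad|\theta_n(\mu)-\theta_n(\lambda)|\le\epsilon,\qquad\Bigl\|\frac{w_n(\mu)}{w_n(\lambda)}Z'-Z\Bigr\|_\sigma<\frac{\sin(\pi\epsilon)}2.
\end{equation}
Then $B_\epsilon(\tau)$ contains a stability condition adapted to $(\sigma',\mu)$.
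\end{cor}

\begin{proof}
By Proposition \ref{prop:bound} and (\ref{eq:charge}), $\tau=(Z_\lambda,\cQ)$ is reasonable and $\|Z'_\mu-Z_\lambda\|_\tau<\sin(\pi\epsilon)$. Theorem \ref{thm:bri}(2) gives a point $(Z'_\mu,\cQ')$ of $B_\epsilon(\tau)$. For all $n$ and $\phi$ we have
\begin{align*}
e_n\cP'(\phi)\subset e_n\cP[\phi-\epsilon,\phi+\epsilon]&\subset\cQ[\phi+\theta_n(\lambda)-\epsilon,\ \phi+\theta_n(\lambda)+\epsilon]\\
&\subset\cQ'[\phi+\theta_n(\mu)-3\epsilon,\ \phi+\theta_n(\mu)+3\epsilon].
\end{align*}
Since $3\epsilon\le1/4$, Proposition \ref{prop:rigid} shows that $(Z'_\mu,\cQ')$ is adapted to $(\sigma',\mu)$.
\end{proof}

\section{Construction of a path}

\begin{thm}\label{thm:path}
For each $\sigma\in\Stabr\bC$ and $\lambda\in\Omega$, there is a unique stability condition $\tau(\sigma,\lambda)$ on $\bD$ adapted to $(\sigma,\lambda)$. It is reasonable, and it is full if $\sigma$ is full. The map
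\[
\tau\colon\Stabr\bC\times\Omega\longrightarrow\Stabr\bD
\]
is continuous and satisfies $\tau(\sigma,-1)=d_0^*\sigma$ and $\tau(\sigma,2)=d_1^*\sigma$. In particular,
\[
(\sigma,t)\longmapsto\tau\bigl(\sigma,\ \tfrac12-\tfrac32\exp(-\sqrt{-1}\pi t)\bigr)\qquad(0\le t\le1)
\]
is a homotopy from $d_0^*$ to $d_1^*$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:ends} and Proposition \ref{prop:bound}, only existence and continuity remain to be proved.

Fix $\sigma$, and let $S$ be the set of $\lambda\in\Omega$ for which a stability condition adapted to $(\sigma,\lambda)$ exists. It contains $-1$. Take $\sigma'=\sigma$ and $\epsilon=1/12$ in (\ref{eq:close}), so that the norm there is $|w_n(\mu)/w_n(\lambda)-1|$. The functions $\theta_n$ and $w_n$ are continuous, and $w_n$ does not vanish. Hence each point of $\Omega$ has a neighborhood $V$ such that (\ref{eq:close}) holds for \emph{all} pairs $\lambda,\mu\in V$. By Corollary \ref{cor:step}, $V$ is either contained in $S$ or disjoint from $S$. Thus $S$ is open and closed, and $S=\Omega$.

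For continuity, fix $(\sigma,\lambda)$ and $0<\epsilon\le1/12$. For $c\in\mathbb C\setminus\{0\}$ we have
\[
\|cZ'-Z\|_\sigma\le|c|\,\|Z'-Z\|_\sigma+|c-1|,
\]
so (\ref{eq:close}) holds for all $(\sigma',\mu)$ in a neighborhood of $(\sigma,\lambda)$. For such pairs, Corollary \ref{cor:step} and uniqueness give $\tau(\sigma',\mu)\in B_\epsilon(\tau(\sigma,\lambda))$.
\end{proof}

\begin{rmk}
In \cite{Kaw21}, the finite rank assumption is used in the sense that $K_0$ is finitely generated (see Remark 3.7 there), and we read it in the same way below. Here its only role is to place rational and full stability conditions in $\Stabr\bC$, the domain on which $d_0^*$ and $d_1^*$ are defined. Theorem \ref{thm:path} covers this whole domain for any $K_0(\bC)$.
\end{rmk}

\begin{cor}[{\cite[Theorem 1.3]{Kaw21}}]\label{cor:kawatani}
Suppose that $K_0(\bC)$ is finitely generated. If $\sigma\in\Stab\bC$ is rational, then a path in $\Stab\bD$ joins $d_0^*\sigma$ to $d_1^*\sigma$. Moreover $d_0^*$ and $d_1^*$ induce the same map $\pi_0(\Stabf\bC)\to\pi_0(\Stabf\bD)$.
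\end{cor}

\begin{proof}
If $\sigma$ is rational, then the image of $Z$ is a finitely generated subgroup of $\mathbb Q+\sqrt{-1}\mathbb Q$, hence discrete. So $\sigma$ is reasonable, and Theorem \ref{thm:path} applies.

Suppose that $\sigma$ is full, and choose a basis $U_1,\dots,U_r$ of $\Hom(K_0(\bC),\mathbb Z)$. The class of a semistable object $x$ is not torsion, since $Z(x)\ne0$. Hence $1\le|U_i(x)|\le\|U_i\|_\sigma|Z(x)|$ for some $i$, and $\sigma$ is again reasonable. The homotopy of Theorem \ref{thm:path} therefore restricts to a homotopy $\Stabf\bC\times[0,1]\to\Stabf\bD$, which gives the second assertion.
\end{proof}

\end{document}
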